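\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\pa}{\partial}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Endpoint Serrin-type criterion for the 3D full CNS]
{An endpoint Serrin-type criterion for the 3D full compressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the breakdown of strong solutions to the three-dimensional full compressible Navier-Stokes equations, for the Cauchy problem and the Dirichlet problem. The known Serrin-type criteria in terms of density and temperature place the temperature in $L^s_tL^r_x$, or its weak version, with $2/s+3/r\le2$ and $r>3/2$. We reach the endpoint $r=3/2$: the solution continues as long as the density is bounded and the temperature stays bounded in $L^{3/2}$, or in any Lorentz space $L^{3/2,q}$ with $q<\infty$. No smallness is assumed, vacuum is allowed, and the viscosities obey only the physical restrictions. If the temperature is merely bounded in weak $L^{3/2}$, we show that a singularity with bounded density at time $T^*$ forces its $L^{3/2}$ norm to grow at least like $|\log(T^*-t)|^{2/3}$.
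\end{abstract}

\maketitle

\section{Introduction}
The density $\rho$, velocity $u$ and absolute temperature $\theta$ of a viscous, heat-conducting ideal gas in $\Omega\subset\R^3$ solve
\begin{equation}\label{NSF}
\begin{cases}
\pa_t\rho+\div(\rho u)=0,\\
\rho\dot u+\nabla P=\div S(u),\\
c_v\rho\dot\theta-\kappa\Delta\theta+P\div u=Q(u).
\end{cases}
\end{equation}
Here $\dot f=f_t+u\cdot\nabla f$, $P=R\rho\theta$, and
\[
\mathcal D(u)=\tfrac12(\nabla u+\nabla u^t),\qquad S(u)=2\mu\mathcal D(u)+\lambda(\div u)I,\qquad Q(u)=S(u):\nabla u .
\]
The constants $R,c_v,\kappa$ are positive, and
\begin{equation}\label{visc}
\mu>0,\qquad \lambda+\tfrac23\mu\ge0 .
\end{equation}
We prescribe initial data $(\rho_0,u_0,\theta_0)$ and consider two settings.
\begin{itemize}
\item Cauchy problem: for constants $\tilde\rho,\tilde\theta\ge0$,
\begin{equation}\label{Cauchy}
\Omega=\R^3,\qquad(\rho,u,\theta)\to(\tilde\rho,0,\tilde\theta)\quad\text{as }|x|\to\infty .
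\end{equation}
\item Dirichlet problem: $\Omega$ is smooth and bounded, and
\begin{equation}\label{Dirichlet}
u=0,\qquad \pa_n\theta=0\quad\text{on }\pa\Omega .
\end{equation}
In this case $\int\rho_0>0$, and we set $\tilde\rho=\tilde\theta=0$.
\end{itemize}

Local strong solutions with vacuum were constructed by Cho and Kim \cite{CK}. They need not be global: in a recent preprint, Gu and Huang \cite{GH} construct implosions for \eqref{NSF} in which both $\rho$ and $\theta$ become infinite. Nash \cite{Nash} suggested that continuation should depend only on the absence of singularities in these two quantities. We recall the conditions known to exclude a finite maximal existence time $T^*$.
\begin{itemize}
\item Sun-Wang-Zhang \cite{SWZ} required $\rho$, $\rho^{-1}$ and $\theta$ to be bounded, for $\lambda<7\mu$. Wen-Zhu \cite{WZ} dropped the bound on $\rho^{-1}$, for $\lambda<3\mu$.
\item Huang-Li-Wang \cite{HLW} and Huang-Li \cite{HL} combined Serrin's condition on $u$ with a bound on $\div u$ or on $\rho$.
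\item Feireisl-Wen-Zhu \cite{FWZ} proved, for \eqref{Cauchy} and \eqref{Dirichlet} and under \eqref{visc} alone, that $T^*<\infty$ implies
\begin{equation}\label{FWZ}
\limsup_{T\to T^*}\big(\norm{\rho}_{L^\infty(0,T;L^\infty)}+\norm{\theta-\tilde\theta}_{L^s(0,T;L^r)}\big)=\infty
\quad\text{whenever }\ \frac2s+\frac3r\le2,\ \ r>\frac32 .
\end{equation}
Jiu-Wang-Ye \cite{JWY} had obtained this for $\lambda<3\mu$ and a vanishing far field.
\item Xie-Xu-Zhang \cite{XXZ} replaced $L^r$ in \eqref{FWZ} by the weak space $L^r_w$, again for $r>3/2$, and also considered the Navier-slip condition.
\end{itemize}

The restriction $r>3/2$ is essential to these proofs. It allows terms such as $\int\theta|\nabla u|^2$ to be absorbed by interpolation. At $(s,r)=(\infty,3/2)$ the same terms are bounded only by the dissipation times the critical norm, which need not be small. For incompressible flow, the corresponding endpoint is the theorem of Escauriaza, Seregin and \v Sver\'ak \cite{ESS}, extended to $L^{3,q}$, $q<\infty$, by Phuc \cite{Phuc}. The aim of this paper is to prove the endpoint criterion for \eqref{NSF}.

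We write $\int f=\int_\Omega f\,dx$, $\norm f_s=\norm f_{L^s}$, and
\[
D^1=\{f\in L^6:\nabla f\in L^2\},\qquad D^{2,s}=\{f\in L^1_{loc}:\nabla^2f\in L^s\}.
\]
The space $D^1_0$ consists of the elements of $D^1$ that vanish on $\pa\Omega$. The Lorentz norm $\norm f_{L^{r,q}}$ is equivalent to the $\ell^q(\mathbb Z)$ norm of $2^i|\{|f|>2^i\}|^{1/r}$. Thus $L^{r,r}=L^r$ and $L^{r,\infty}=L^r_w$.

\begin{defi}[Strong solutions]
A strong solution on $[0,T^*)$ is a triple with $\rho,\theta\ge0$ that satisfies \eqref{NSF} almost everywhere, satisfies \eqref{Cauchy} or \eqref{Dirichlet}, and has, for some $q_0\in(3,6]$ and all $T<T^*$,
\begin{gather*}
\rho-\tilde\rho\in C([0,T];H^1\cap W^{1,q_0}),\qquad\rho_t\in C([0,T];L^2\cap L^{q_0}),\\
(u,\theta-\tilde\theta)\in C([0,T];D^1\cap D^{2,2})\cap L^2(0,T;D^{2,q_0}),\\
(\sqrt\rho u_t,\sqrt\rho\theta_t)\in L^\infty(0,T;L^2),\qquad(u_t,\theta_t)\in L^2(0,T;D^1).
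\end{gather*}
\end{defi}

\noindent\textbf{Initial data.} Our assumptions are those of \cite{FWZ,XXZ}. The data have the regularity above, $\rho_0|u_0|^2+\rho_0|\theta_0-\tilde\theta|^2$ is integrable, and $\div S(u_0)-\nabla(R\rho_0\theta_0)$ and $\kappa\Delta\theta_0+Q(u_0)$ belong to $\sqrt{\rho_0}\,L^2$.

\begin{thm}\label{thm-end}
Let $(\rho,u,\theta)$ be a strong solution of \eqref{NSF} with \eqref{Cauchy} or \eqref{Dirichlet}. If its maximal existence time $T^*$ is finite, then for every $q\in[1,\infty)$,
\begin{equation}\label{goal}
\limsup_{T\to T^*}\big(\norm{\rho}_{L^\infty(0,T;L^\infty)}+\norm{\theta-\tilde\theta}_{L^\infty(0,T;L^{3/2,q})}\big)=\infty .
\end{equation}
In particular, \eqref{FWZ} holds on the closed range $3/2\le r\le\infty$.
\end{thm}

We deduce this from a quantitative statement about $q=\infty$. For $\ep>0$, let
\[
N_\ep(t)=\#\Big\{i\in\mathbb N:\ 2^{3i/2}\int_{\{|\theta(t)-\tilde\theta|>2^i\}}\rho(t)\,dx>\ep\Big\}.
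\]
This counts the dyadic temperature levels that carry a critical amount of mass.

\begin{thm}\label{thm-quant}
In the setting of Theorem \ref{thm-end}, suppose that $T^*<\infty$ and
\begin{equation}\label{hyp}
\norm\rho_{L^\infty(0,T^*;L^\infty)}\le M,\qquad\norm{\theta-\tilde\theta}_{L^\infty(0,T^*;L^{3/2}_w)}\le K
\end{equation}
for some finite $M$ and $K$. Then there are $\ep,c,C>0$ such that, for all $t\in[0,T^*)$,
\begin{equation}\label{quant}
\frac c{\sqrt{T^*-t}}\le1+\norm{\nabla u(t)}_2^2+\norm{\sqrt\rho(\theta-\tilde\theta)(t)}_2^2\le C\exp\big(CN_\ep(t)\big).
\end{equation}
Consequently, for every $q\in[1,\infty)$ there is $c_q>0$ such that, for all $t$ close to $T^*$,
\begin{equation}\label{rate}
\norm{\theta(t)-\tilde\theta}_{L^{3/2,q}}^q\ge c_q\log\frac1{T^*-t}.
\end{equation}
\end{thm}

\begin{rem}
The bound \eqref{rate} is the counterpart of the logarithmic rate that Barker and Prange \cite{BP} proved for incompressible flow under a weak $L^3$ bound. A temperature comparable to $(|x|^2+T^*-t)^{-1}$ near the origin has exactly this rate. So \eqref{rate} cannot be improved without excluding self-similar behavior.
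\end{rem}

\begin{rem}
We do not prove \eqref{goal} for $q=\infty$. That case includes the self-similar behavior just mentioned. Even radial backward self-similar solutions have, to our knowledge, been excluded only under smallness or integrability assumptions \cite{GIL}. Theorem \ref{thm-quant} does exclude blowup under \eqref{hyp} if $\sup_t\beta^{3/2}|\{|\theta(t)-\tilde\theta|>\beta\}|\to0$ as $\beta\to\infty$, however slowly, because $N_\ep$ is then bounded. We also do not treat the Navier-slip condition, which adds a boundary term to \eqref{RE} below.
\end{rem}

We now describe the proof. It does not use backward uniqueness, which is not available to us with a rough and possibly vanishing density. We use the sign of the viscous heating instead. That the heating can control the velocity was observed in \cite{FWZ}. There are three steps.

First, we test the temperature equation with concave functions of $\theta$ along the trajectories of a mollified velocity. Such moving frames were used by Vasseur \cite{Vas} for incompressible flow, and logarithmic test functions go back to Nash \cite{Nash}. We find that heat cannot disappear within one parabolic time unit. If there is little heat at scale $\ell$ at time $T$, then heat and relative kinetic energy were locally small at that scale on $[T-\ell^2,T]$.

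Second, we compare $u$ with a transported copy of its own earlier mollification. The comparison uses a relative energy in the spirit of Feireisl and Novotn\'y \cite{FN}, with a reference temperature of order $\ell^{-2}$. It bounds the average future dissipation by $3/2$ times the present one, up to small errors. Since $3/2<2$, the scale-invariant dissipation decays from one scale to the next.

Third, each scale at which the heat is not small costs a bounded factor, and there are at most $C(1+N_\ep(T))$ such scales.

Section 2 contains the basic inequalities. Theorem \ref{thm-quant} is proved in Section 3 and Theorem \ref{thm-end} in Section 4.

\section{Preliminary}
In Sections 2 and 3 we assume $T^*<\infty$ and \eqref{hyp}. By continuity in time, these bounds hold at every $t<T^*$. Changing the unit of temperature, we take $c_v=1$. Constants may depend on $M,K,T^*,\Omega$, the coefficients and the data, but not on the time or the scale under consideration. Put
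\[
\vt=\theta-\tilde\theta,\qquad p=P-R\tilde\rho\tilde\theta ,
\]
and extend $\rho,u,\vt$ by zero outside $\Omega$. Integrals containing derivatives of $\theta$ are always restricted to $\Omega$.

Since $|\{|\vt|>\beta\}|\le C\beta^{-3/2}$, we have, for measurable $A$ and $\beta>0$,
\begin{equation}\label{weak}
\norm\vt_{L^s(A)}\le C_s|A|^{\frac1s-\frac23}\quad(1\le s<\tfrac32),\qquad
\int_{\{|\vt|\le\beta\}}|\vt|^s\le C_s\beta^{s-\frac32}\quad(s>\tfrac32).
\end{equation}
The H\"older and Sobolev inequalities in Lorentz spaces \cite{ON} give
\begin{equation}\label{hardy}
\int|\vt|\varphi^2\le C\norm{\nabla\varphi}_{L^2(\R^3)}^2,\qquad\varphi\in D^1(\R^3).
\end{equation}

Let $\mathcal D^0$ be the trace-free part of $\mathcal D$, and let $a(v,\varphi)=\int_{\R^3}S(v):\nabla\varphi$. By \eqref{visc},
\[
2\mu|\mathcal D^0(v)|^2\le Q(v),\qquad|S(v)|^2\le CQ(v),\qquad\mu\norm{\nabla v}_2^2\le a(v,v)\quad\text{for }v\in D^1(\R^3).
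\]
The symbol of $\mathcal D^0$ is injective. Hence $\nabla v=\mathcal R\mathcal D^0(v)$, where $\mathcal R$ is a matrix of smooth homogeneous Fourier multipliers of degree zero. By \cite{CF}, $\mathcal R$ is bounded on $L^s(\R^3,(1+|x|)^{-\alpha}dx)$ for $1<s<\infty$ and $0\le\alpha<3$.

For every $\Lambda>0$, define
\begin{equation}\label{F}
F_\Lambda=\int\frac{\rho\vt^2}{\Lambda+|\vt|},\qquad\text{so that }F_\Lambda\le C\Lambda^{-1/2}\text{ by \eqref{weak}}.
\end{equation}
Call $\Lambda$ \emph{admissible} if $\Lambda\ge\max\{1,2\tilde\theta\}$. In that case set
\[
g_\Lambda=\frac\Lambda{\Lambda+\vt},\quad\sigma_\Lambda=\log\Big(1+\frac\vt\Lambda\Big),\quad f_\Lambda=\vt-\Lambda\sigma_\Lambda,\quad
D_\Lambda=\int\big(g_\Lambda Q(u)+\kappa\Lambda|\nabla\sigma_\Lambda|^2\big).
\]
Since $\vt\ge-\Lambda/2$, we have $g_\Lambda\le2$ and $\frac12F_\Lambda\le\int\rho f_\Lambda\le3F_\Lambda$. Also $F_\Lambda\le F_1\le\Lambda F_\Lambda$.

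The dissipation $D_\Lambda$ degenerates where the gas is hot. The first lemma shows what it still controls.

\begin{lem}\label{lem-split}
Let $\Lambda$ be admissible. The following hold with $C$ independent of $\Lambda$.

(1) On $\R^3$ we can write $u=u_1+u_2$, with $a(u_1,u_1)\le D_\Lambda$ and $\norm{u_2}_2^2\le C\Lambda^{-1}D_\Lambda$.

(2) For $z\in L^2\cap L^\infty$ and $\beta\ge1$,
\begin{equation}\label{dual}
\Big|\int z\div u\Big|^2\le CD_\Lambda\Big(\beta\norm z_2^2+|\{|\vt|>\beta\}|^{1/6}\norm z_{12}^2\Big).
\end{equation}
In particular, the left side is at most $CD_\Lambda\norm z_{L^2\cap L^\infty}^2$.
\end{lem}
\begin{proof}
(1) Let $\omega=\min\{1,g_\Lambda^{1/2}\}$. Define $u_1\in D^1(\R^3)$ by $a(u_1,\varphi)=\int\omega S(u):\nabla\varphi$ for all $\varphi\in D^1(\R^3)$. Then $a(u_1,u_1)\le\int\omega^2Q(u)\le D_\Lambda$. The remainder solves $\div S(u_2)=\div((1-\omega)S(u))$, and
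\[
|(1-\omega)S(u)|\le C(|\vt|/\Lambda)^{1/2}(g_\Lambda Q(u))^{1/2}.
\]
The Fourier transform and \eqref{hardy} give $\norm{u_2}_2\le C\norm{(1-\omega)S(u)}_{\dot H^{-1}}\le C(D_\Lambda/\Lambda)^{1/2}$.

(2) Let $W=\nabla^2\Delta^{-1}z$ on $\R^3$. Then $\int z\div u=\frac32\int W:\mathcal D^0(u)$. As $g_\Lambda^{-1}\le1+|\vt|$, the square of this integral is at most $CD_\Lambda\int(1+|\vt|)|W|^2$. Moreover,
\[
\int(1+|\vt|)|W|^2\le2\beta\norm W_2^2+\norm\vt_{L^{6/5}(\{|\vt|>\beta\})}\norm W_{12}^2 .
\]
Now use \eqref{weak} and the Calder\'on-Zygmund inequality.
\end{proof}

\begin{lem}\label{lem-RE}
Let $\Lambda$ be admissible and $t_0<t_1<T^*$. Let $v\in L^\infty(t_0,t_1;D^1_0)$ be Lipschitz, with $\dot v\in L^\infty(t_0,t_1;L^2)$ and $\sqrt\rho(u-v)(t_0)\in L^2$. Then
\[
H_\Lambda[v]=\int\rho\big(\tfrac12|u-v|^2+f_\Lambda\big)
\]
satisfies
\begin{equation}\label{RE}
\frac d{dt}H_\Lambda[v]+D_\Lambda=a(u,v)+\int(z_1+z_2)\div u-\int p\div v-\int\rho(u-v)\cdot\dot v,
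\end{equation}
where $z_1=R(1-\tilde\theta/\Lambda)g_\Lambda\rho\vt$ and $z_2=R\tilde\theta(\rho-\tilde\rho)$. Furthermore,
\begin{equation}\label{energy}
\sup_{t<T^*}\big(\norm{\sqrt\rho u}_2+\norm{\rho-\tilde\rho}_2\big)\le C,\qquad\int_0^{T^*}D_\Lambda\,dt\le C_\Lambda .
\end{equation}
\end{lem}
\begin{proof}
Multiply the momentum equation by $u-v$ and the temperature equation by $f_\Lambda'=1-g_\Lambda$. Integrate and add. The coefficient of $\div u$ is $p-(1-g_\Lambda)P=z_1+z_2$, and we obtain \eqref{RE}. In $\R^3$ one first inserts the weight $e^{-\delta\sqrt{1+|x|^2}}$ and then lets $\delta\to0$, using that $u$ and $\theta$ are bounded on $[t_0,t_1]$.

Next, note that
\begin{equation}\label{z1}
|z_1|\le C_\Lambda\rho\min\{|\vt|,1\},\qquad\norm{z_1}_2^2\le C_\Lambda F_1\le C_\Lambda .
\end{equation}
Take $v=0$ and add the identity $\frac d{dt}\norm{\rho-\tilde\rho}_2^2=-\int(\rho^2-\tilde\rho^2)\div u$. Lemma \ref{lem-split}(2) gives
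\[
\frac d{dt}\big(H_\Lambda[0]+\norm{\rho-\tilde\rho}_2^2\big)+\frac12D_\Lambda\le C_\Lambda\big(1+\norm{\rho-\tilde\rho}_2^2\big).
\]
Gronwall's inequality proves \eqref{energy}.
\end{proof}

The next lemma is a form of the first-order estimate of \cite{HLW,HL}, based on the velocity decomposition of \cite{SWZ}. Set
\[
Y=1+\norm{\nabla u}_2^2+\norm{\sqrt\rho\vt}_2^2,\qquad Z=1+\norm{\sqrt\rho\dot u}_2^2+\norm{\nabla\theta}_2^2 .
\]

\begin{lem}\label{lem-H1}
There is a function $\mathcal Y$ with $C^{-1}Y\le\mathcal Y\le CY$ and
\begin{equation}\label{H1}
\mathcal Y'+cZ\le C\mathcal Y^3 .
\end{equation}
Moreover, $Y(t)\ge c(T^*-t)^{-1/2}$.
\end{lem}
\begin{proof}
Define $h\in D_0^1$ by $a(h,\varphi)=\int p\div\varphi$ for all $\varphi\in D^1_0$. Then $U=u-h$ solves $\div S(U)=\rho\dot u$. The elliptic estimates for the Lam\'e system give
\[
\norm{\nabla h}_s\le C\norm p_s\quad(s=2,6),\qquad\norm{\nabla U}_6+\norm{\nabla^2U}_2\le C\norm{\sqrt\rho\dot u}_2 .
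\]
Also $\norm\vt_6\le CZ^{1/2}$, where in a bounded domain we use $\norm\vt_1\le C$. Since $p=R\rho\vt+z_2$, interpolation and \eqref{energy} yield
\[
\norm{\nabla u}_{12/5}^2+\norm{\rho\vt}_{12/5}^2+\norm{u\cdot\nabla u}_2+\norm{Pu}_2\le CY^{3/4}Z^{1/4}.
\]
Testing the temperature equation with $\vt$ therefore gives
\[
\frac12\frac d{dt}\norm{\sqrt\rho\vt}_2^2+\kappa\norm{\nabla\theta}_2^2=\int\vt\,(Q(u)-P\div u)\le CY^{3/4}Z^{3/4}+CY .
\]
Next, $\frac12\frac d{dt}a(U,U)=-\int\rho\dot u\cdot u_t-\int P_t\div U$. Inserting
\[
P_t=-\div(Pu)+R\big(\kappa\Delta\theta+Q(u)-P\div u\big),
\]
we obtain
\begin{align*}
\frac12\frac d{dt}a(U,U)+\norm{\sqrt\rho\dot u}_2^2
&=\int\rho\dot u\cdot(u\cdot\nabla u)+\int(R\kappa\nabla\theta-Pu)\cdot\nabla\div U\\
&\qquad-R\int(Q(u)-P\div u)\div U\\
&\le C\norm{\nabla\theta}_2\norm{\sqrt\rho\dot u}_2+CY^{3/4}Z^{3/4}+CY .
\end{align*}
By Young's inequality, $\mathcal Y=1+a(U,U)+A\norm{\sqrt\rho\vt}_2^2$ satisfies \eqref{H1} when $A$ is large.

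If $\mathcal Y$ were bounded on $[0,T^*)$, then \eqref{H1} would give $\vt\in L^2(0,T^*;L^6)$. This contradicts \eqref{FWZ} with $(s,r)=(2,6)$. So $\mathcal Y$ is unbounded, and integrating $(\mathcal Y^{-2})'\ge-C$ gives the lower bound.
\end{proof}

\section{Proof of Theorem \ref{thm-quant}}
Let $\ell_0>0$ be small, with $\ell_0^2\le T^*/4$. It will be decreased finitely many times. For $T\in[T^*/4,T^*)$ and $0<\ell\le\ell_0$, the triple
\[
(\rho,\ \ell u,\ \ell^2\theta)(\ell x,\,T+\ell^2t)
\]
solves \eqref{NSF} on $\ell^{-1}\Omega\times[-1,0]$ and satisfies \eqref{hyp} with the same $M$ and $K$. \emph{Until the end of Subsection 3.2, all symbols, including $\Omega$ and $\tilde\theta$, refer to this rescaled solution.} Formulas \eqref{weak}--\eqref{RE}, \eqref{z1} and Lemma \ref{lem-split} hold with constants independent of $T$ and $\ell$. From \eqref{energy} we get
\begin{equation}\label{lower}
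\tilde\theta\le C\ell^2\le\tfrac12,\qquad\norm{z_2}_{L^2\cap L^\infty}^2\le C\ell,\qquad\int_{-1}^0D_1\,dt\le C\ell^{-1}.
\end{equation}
For the last bound, use \eqref{RE} with $v=0$, Lemma \ref{lem-split}(2), and $H_1[0]\le C\ell^{-1}$.

The rescaled Sobolev inequality is $\norm\varphi_6\le C(\norm{\nabla\varphi}_2+\ell\norm\varphi_2)$. By \eqref{weak}, $\norm{\sigma_\Lambda}_2\le C$. Hence, for $\Lambda\ge1$ and $\beta>0$,
\begin{equation}\label{cap}
\log^2(1+\beta/\Lambda)\,|\{\vt>\beta\}|^{1/3}\le\norm{\sigma_\Lambda}_6^2\le C(D_\Lambda+\ell^2).
\end{equation}

We need a mollifier that respects the boundary condition. Fix a smooth probability density $\phi$ supported in $B(0,1)$, and let $\phi_r=r^{-3}\phi(\cdot/r)$. Set
\[
J_ru(x)=(\phi_r*u)(x+r\nu(x)),\qquad0<r\le1 .
\]
For the Cauchy problem, $\nu=0$. For the Dirichlet problem, $\nu(x)=\nu_0(\ell x)$. Here $\nu_0$ is twice the gradient of the signed distance to the original boundary (positive outside), times a cutoff with values in $[0,1]$ that equals one near that boundary. Then $|\nu|\le2$ and $|\nabla\nu|\le C\ell$. If $x\notin\Omega$, the ball $B(x+r\nu(x),r)$ misses $\Omega$. Thus $J_ru$ vanishes outside $\Omega$.

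Let $b=J_1u$. A \emph{trajectory} is a solution of $X'(t)=b(X(t),t)$ in $\Omega$, defined on $[-1,0]$. The flow of $b$ preserves $\Omega$ and fixes its complement. Finally, fix a maximal $\frac12$-separated set $\mathcal A\subset\Omega$. The balls $B(x,\frac12)$, $x\in\mathcal A$, cover $\Omega$.

\subsection{Estimates along the mollified flow.}
Given a trajectory $X$, put
\[
\xi=(1+|x-X(t)|^2)^{1/2},\qquad w=\xi^{-7/4},\qquad\Phi=4\big((1+\vt)^{1/4}-1\big),\qquad\Phi'=(1+\vt)^{-3/4},
\]
and
\[
G=\Big(\int w\Phi'Q(u)\Big)^{1/2},\qquad\Pi=\norm{w^{1/2}\rho\Phi}_{L^2\cap L^5}+\int\rho|\Phi|\xi^{-11/8}.
\]
We have $|\Phi|\le C\min\{|\vt|,|\vt|^{1/4}\}$. So \eqref{weak} gives $\norm\Phi_{L^2\cap L^{11/2}}\le C$ and $\int_{B(X,L)}|\Phi|\le CL$. It follows that
\[
\Big|\int\rho\Phi w\Big|\le\Pi\le C,
\]
and that for $L\ge1$ the region $|x-X|>L$ contributes at most $CL^{-3/8}$ to $\Pi$.

\begin{lem}\label{lem-traj}
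For every trajectory and every $L\ge0$,
\begin{gather}
\norm{w^{1/2}(u-b)}_{L^2\cap L^{15/7}}+|\nabla b(X)|\le CG,\qquad\norm{\nabla u}_{L^1(B(X,L))}\le C_LG,\label{korn}\\
G^2\le\frac d{dt}\int\rho\Phi w+C\Pi G+C\ell^2D_1^{1/2}+C\int_{B(X,L)}|\nabla\Phi|+C(1+L)^{-3/4}.\label{local}
\end{gather}
In particular,
\begin{equation}\label{G}
\int_{-1}^0G^2\,dt\le C .
\end{equation}
\end{lem}
\begin{proof}
Split $\mathcal D^0(u)$ into its parts on $\{\vt\le1\}$ and on $\{\vt>1\}$. After multiplication by $w^{1/2}$, the first part has $L^2$ norm at most $CG$. The second has $L^{5/4}$ norm at most
\[
CG\,\norm{(1+\vt)^{3/8}}_{L^{10/3}(\{\vt>1\})}\le CG .
\]
The weighted bounds for $\mathcal R$ give
\begin{equation}\label{V}
\nabla u=V_1+V_2,\qquad\norm{w^{1/2}V_1}_{L^2(\R^3)}+\norm{w^{1/2}V_2}_{L^{5/4}(\R^3)}\le CG .
\end{equation}
Hence the numbers $n_j=\norm{\nabla u}_{L^{5/4}(B(j,5))}$, $j\in\mathbb Z^3$, satisfy $\sum_jw(j)n_j^2\le CG^2$. The value $b(x)$ is an average of $u$ over $B(x,3)$, so the Sobolev-Poincar\'e inequality gives
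\[
\norm{u-b}_{L^{15/7}(B(j,1))}+\norm{\nabla b}_{L^\infty(B(j,1))}\le Cn_j .
\]
This proves \eqref{korn}. The segment from $X$ to $x$ meets at most $C\xi$ of the balls $B(j,1)$. The Cauchy-Schwarz inequality thus also gives
\begin{equation}\label{osc}
|b(x)-b(X)|\le C\xi^{11/8}G .
\end{equation}

Testing the temperature equation with $w\Phi'$, we obtain
\begin{align*}
\frac d{dt}\int\rho\Phi w&=G^2+\kappa\int\Big(\tfrac34w(1+\vt)^{-7/4}|\nabla\theta|^2-\nabla\Phi\cdot\nabla w\Big)\\
&\qquad-\int w\Phi'P\div u+\int\rho\Phi\,(u-b(X))\cdot\nabla w .
\end{align*}
Since $|\nabla w|\le C\xi^{-11/4}$, the last term is bounded by $C\Pi G$, by \eqref{korn} and \eqref{osc}.

In the pressure term, write $P=R\rho\vt+R\rho\tilde\theta$. The first part is bounded by $C\Pi G$, by \eqref{V} and $|\vt|\Phi'\le C|\Phi|$. The second is bounded by $C\ell^2D_1^{1/2}$, by Lemma \ref{lem-split}(2) and $w\in L^2\cap L^\infty$.

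In the conduction term, we apply Young's inequality outside $B(X,L)$ only. By \eqref{weak}, its cost is
\[
C\int_{|x-X|>L}(1+\vt)^{1/4}\xi^{-15/4}\le C(1+L)^{-3/4}.
\]
This proves \eqref{local}. To get \eqref{G}, take $L=0$, integrate in time and use \eqref{lower}.
\end{proof}

By \eqref{korn} and \eqref{G}, the flow of $b$ between any two times $t,t'\in[-1,0]$ has Jacobian matrix
\begin{equation}\label{flow}
I+O(|t-t'|^{1/2}).
\end{equation}
In particular, the flow is uniformly bi-Lipschitz. For $L\ge1$ we can therefore choose a cutoff $0\le\chi_L\le1$ transported by $b$, equal to one on $B(X(t),L)$, supported in $B(X(t),CL)$, and with $|\nabla\chi_L|\le C/L$. Then $\dot\chi_L=(u-b)\cdot\nabla\chi_L$, and \eqref{korn} gives
\begin{equation}\label{chi}
\norm{\dot\chi_L}_2\le CL^{-1/8}G .
\end{equation}

Define
\[
e=F_1(0),\qquad\eta=\sup_{x\in\Omega,\,-1\le t\le0}\int_{B(x,1)}\rho\theta,\qquad
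\gamma=\sup_X\int_{-1}^0\int_{B(X(t),1)}\rho|u-b|^2\,dx\,dt .
\]
Lemma \ref{lem-traj} shows that $\gamma\le C$. From now on, $o(1)$ denotes a quantity that tends to zero as $e+\ell\to0$, uniformly in $T$, $t$ and $X$. Note that $e$ involves only the final time.

\begin{lem}\label{lem-small}
We have $\eta=o(1)$ and $\gamma=o(1)$.
\end{lem}
\begin{proof}
For $0<\delta<1$, let $\psi=\log(1+\theta/\delta)\ge0$ and $A(t)=\int\rho\chi_L^2\psi$. Test the temperature equation with $\chi_L^2/(\delta+\theta)$. Since $Q(u)\ge0$ and $0\le P/(\delta+\theta)\le RM$,
\[
A'\ge\frac\kappa2\int\chi_L^2|\nabla\psi|^2-2\kappa\int|\nabla\chi_L|^2-RM\int\chi_L^2|\div u|-2\norm{\rho\chi_L\psi}_2\norm{\dot\chi_L}_2 .
\]
By \eqref{korn}, \eqref{G} and \eqref{chi}, we get for $t\in[-1,0]$
\begin{equation}\label{log}
A(t)+\frac\kappa2\int_t^0\!\!\int\chi_L^2|\nabla\psi|^2\le A(0)+C_L+CL^{-1/8}\sup_{[-1,0]}\norm{\sqrt\rho\chi_L\psi}_2 .
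\end{equation}
The constants do not depend on $\delta$. We use \eqref{log} twice.

\emph{Step 1: the heat is small.} Take $\delta=e^{1/2}+\ell$. By the Cauchy-Schwarz inequality,
\[
A(0)\le\delta^{-1}\int\rho\chi_L^2\theta\,\Big|_{t=0}\le C_L\delta^{-1}(e^{1/2}+\ell^2)\le C_L .
\]
From $\psi\le|\log\delta|+\log(1+\theta)$ we get $\psi^2\le2|\log\delta|\psi+4\log^2(1+\theta)$. Hence
\[
\norm{\sqrt\rho\chi_L\psi}_2^2\le2|\log\delta|A+C_L .
\]
Now \eqref{log} and Young's inequality give $\sup A\le C_L+CL^{-1/4}|\log\delta|$. As $L$ is arbitrary,
\[
\int_{B(X,1)\cap\{\theta>\sqrt\delta\}}\rho\le\frac{2A}{|\log\delta|}=o(1).
\]
Since $\norm\theta_{L^{5/4}(B(X,1))}\le C$, H\"older's inequality gives $\int_{B(X,1)}\rho\theta=o(1)$. Every point of $\Omega\times[-1,0]$ lies on a trajectory, so $\eta=o(1)$.

It follows that $\int_{B(X,L)}\rho|\Phi|=o(1)$ for each fixed $L$. Interpolating with $\norm\Phi_{11/2}\le C$ and using the tail bound for $\Pi$, we obtain
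\begin{equation}\label{Pi}
\Pi=o(1).
\end{equation}

\emph{Step 2: the kinetic energy is small.} In a near vacuum, Step 1 says nothing about $\theta$. We therefore weight our estimates by the local mass $m(t)=\int\rho\chi_1^2$. By \eqref{chi} and \eqref{G},
\begin{equation}\label{m}
\sup m+\int_{-1}^0|m'|\,dt\le C .
\end{equation}
Fix $L$ so large that $B(X,L)$ contains the support of $\chi_1$, and let $\mathcal B=\Omega\cap B(X,L)$. Now take $\delta=\eta+\ell$. Since $\psi+\psi^2\le C\theta/\delta$, \eqref{log} gives
\begin{equation}\label{gradpsi}
\int_{-1}^0\norm{\nabla\psi}_{L^2(\mathcal B)}^2\,dt\le C_L .
\end{equation}
For small $\ell$, the set $\mathcal B$ is a ball, possibly cut by a nearly flat hypersurface, and it contains the center of that ball. So Poincar\'e's inequality holds on $\mathcal B$ with a constant $C_L$. If $\bar\psi$ is the mean of $\psi$ on $\mathcal B$, then
\[
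m\bar\psi=\int\rho\chi_1^2\psi+\int\rho\chi_1^2(\bar\psi-\psi)\le C_L\big(1+\norm{\nabla\psi}_{L^2(\mathcal B)}\big).
\]
Thus $\int_{-1}^0m\,|\mathcal B\cap\{\theta>\sqrt\delta\}|\,dt\le C_L/|\log\delta|$. Together with $\int_{\mathcal B}\theta\le C_L$, this gives
\[
\int_{-1}^0m\int_{\mathcal B}(\delta+\theta)^{1/2}\,dx\,dt=o(1).
\]
Since $|\nabla\Phi|\le C(\delta+\theta)^{1/4}|\nabla\psi|$, we conclude from \eqref{gradpsi} that $\int_{-1}^0m\int_{\mathcal B}|\nabla\Phi|=o(1)$.

Multiply \eqref{local} by $m$ and integrate by parts in time. By \eqref{lower}, \eqref{G}, \eqref{Pi} and \eqref{m},
\[
\int_{-1}^0mG^2\,dt\le o(1)+CL^{-3/4}.
\]
As $L$ is arbitrary, the left side is $o(1)$. Finally, \eqref{korn} and H\"older's inequality give
\[
\int_{-1}^0\int_{B(X,1)}\rho|u-b|^2\le C\int_{-1}^0m^{1/15}G^2\le C\Big(\int_{-1}^0mG^2\Big)^{\frac1{15}}\Big(\int_{-1}^0G^2\Big)^{\frac{14}{15}}=o(1).\qedhere
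\]
\end{proof}

We next turn the local smallness of the heat into a global estimate.

\begin{lem}\label{lem-heat}
Fix $\delta\in(0,1]$ and $\Lambda\ge1$. Then on $[-1,0]$,
\[
F_1\le2\delta F_\delta+o(1)(D_\Lambda+\ell^2).
\]
\end{lem}
\begin{proof}
We may assume $\tilde\theta\le\delta$. For $\beta>1$ we then have
\[
F_1\le2\delta F_\delta+\beta\int_{\{\vt>\delta\}}\rho+M\int_{\{\vt>\beta\}}\vt .
\]
By \eqref{weak} and \eqref{cap}, the last term is at most $C(D_\Lambda+\ell^2)/\log^2(1+\beta/\Lambda)$. For the middle term,
\[
\int_{\{\vt>\delta\}}\rho\le M^{1/3}(\eta/\delta)^{2/3}\sum_{x\in\mathcal A}|B(x,1)\cap\{\vt>\delta\}|^{1/3}.
\]
Apply Sobolev's inequality to $\min\{(\vt-\delta/2)_+,\delta\}$ times a cutoff for each ball. This bounds the sum by
\[
C_{\delta,\Lambda}\big(D_\Lambda+|\{\vt>\delta/2\}|\big)\le C_{\delta,\Lambda}\big(D_\Lambda+|\{\vt>\delta/2\}|^{1/3}\big)\le C_{\delta,\Lambda}(D_\Lambda+\ell^2),
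\]
where we used \eqref{hyp} and \eqref{cap}. Choose $\beta$ large, and then use $\eta=o(1)$.
\end{proof}

\subsection{Estimates on the relative energy.}
Fix $k=2^{21}$. In the next lemma it matters that the constant $5/4$ is less than $2$.

\begin{lem}\label{lem-comp}
There are constants $\tau\in(0,1)$ and $\Lambda\ge1$ with the following property. For each $t_0\in[-\tau,-2\tau k^{-2}]$ there is $v:[t_0,0]\to D_0^1$ such that $\norm{\nabla v}_2^2\le CD_\Lambda(t_0)$ and, for $\Lambda'\in\{\Lambda,k^2\Lambda\}$,
\begin{equation}\label{comp}
\begin{aligned}
&\max\Big\{\sup_{[t_0,0]}H_{\Lambda'}[v],\ \int_{t_0}^0D_{\Lambda'}\,dt\Big\}\\
&\qquad\le\Big(\frac54+C\gamma\Big)|t_0|D_\Lambda(t_0)+C\Big(F_1(t_0)+\int_{-\tau}^0F_1\,dt+\ell\Big).
\end{aligned}
\end{equation}
\end{lem}
\begin{proof}
Write $d=D_\Lambda(t_0)$ and $\delta=1/100$. Let $v$ solve
\[
v_t+b\cdot\nabla v=0,\qquad v(t_0)=v_0:=J_ru(t_0).
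\]
It vanishes outside $\Omega$. Apply Lemma \ref{lem-split}(1) at time $t_0$. Convolution with $\phi_r$ does not increase $a(u_1,u_1)$, and $x\mapsto x+r\nu(x)$ has Jacobian matrix $I+O(\ell)$. Therefore
\begin{gather}
a(v_0,v_0)\le(1+C\ell)(1+Cr^{-1}\Lambda^{-1/2})^2d,\qquad\norm{u(t_0)-v_0}_2^2\le C(r^2+\Lambda^{-1})d,\notag\\
\sum_{x\in\mathcal A}\norm{\nabla v_0}_{L^\infty(B(x,1/2))}^2\le C_r\big(\norm{\nabla u_1}_2^2+\norm{u_2}_2^2\big)\le C_rd.\label{amal}
\end{gather}
These constants do not depend on $\Lambda$. By \eqref{flow},
\[
a(v,v)\le(1+C\sqrt\tau)\,a(v_0,v_0),\qquad\norm{\nabla v}_{L^2\cap L^\infty}^2\le C_rd .
\]
Splitting at $|\vt|=1$, we also get $\int|\vt|Q(v)\le C_rd$.

Choose, in this order, $\tau$ small, $r$ small, $\Lambda$ large and $\ell_0$ small. Since $|t_0|\ge2\tau k^{-2}$, we can arrange that the flow is $2$-Lipschitz between times in $[-\tau,0]$, and that
\begin{equation}\label{v}
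\int\Big(1+\frac{|\vt|}\Lambda\Big)Q(v)\le(1+\delta)d\quad\text{on }[t_0,0],\qquad H_{\Lambda'}[v](t_0)\le\delta|t_0|d+3F_1(t_0).
\end{equation}
From here on, $C$ may depend on $\tau$, $r$ and $\Lambda$. Write $H=H_{\Lambda'}[v]$ and $D=D_{\Lambda'}$. We estimate the four terms on the right of \eqref{RE}.

For the first term, \eqref{v} gives
\[
a(u,v)\le\frac12\int g_{\Lambda'}Q(u)+\frac12\int g_{\Lambda'}^{-1}Q(v)\le\frac12D+\frac{1+\delta}2d .
\]
For the second, \eqref{z1} gives $|z_1|\le C\min\{|\sigma_{\Lambda'}|,1\}$, and hence $\norm{z_1}_{12}^2\le C\norm{\sigma_{\Lambda'}}_6$. By \eqref{dual} and \eqref{cap},
\[
\Big|\int z_1\div u\Big|^2\le CD\Big(\beta F_1+\frac{D+\ell^2}{\log(1+\beta/\Lambda')}\Big).
\]
Fix $\beta$ large, and treat $z_2$ by \eqref{lower} and Lemma \ref{lem-split}(2). We obtain
\[
\Big|\int(z_1+z_2)\div u\Big|\le\delta D+C(F_1+\ell).
\]
For the third, $p=R\rho\vt+z_2$ and \eqref{v} give
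\[
\Big|\int p\div v\Big|\le C(F_1+\ell)^{1/2}\Big(\int(1+|\vt|)|\nabla v|^2\Big)^{1/2}\le\delta d+C(F_1+\ell),
\]
where we used $\norm{\nabla v}_{L^2\cap L^\infty}^2\le Cd$ once more.

For the fourth, $\dot v=(u-b)\cdot\nabla v$. Starting from time $t_0$, the flow carries each ball $B(x,\frac12)$, $x\in\mathcal A$, into the unit ball around a trajectory. Hence \eqref{amal} gives $\int_{t_0}^0\int\rho|\dot v|^2\le C\gamma d$, and
\[
\int_{t_0}^0\int\rho|u-v||\dot v|\le\delta\sup H+C\gamma d .
\]

Integrating \eqref{RE}, we find for $t\in[t_0,0]$ that
\[
H(t)+\Big(\frac12-\delta\Big)\int_{t_0}^tD\le\delta\sup H+\Gamma,
\]
where
\[
\Gamma=\Big(\frac{1+5\delta}2+C\gamma\Big)|t_0|d+C\Big(F_1(t_0)+\int_{-\tau}^0F_1+\ell\Big).
\]
So both $\sup H$ and $(\frac12-\delta)\int_{t_0}^0D$ are at most $\Gamma/(1-\delta)$. Since $\frac{1+5\delta}{(1-2\delta)(1-\delta)}<\frac54$, this proves \eqref{comp}.
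\end{proof}

\subsection{Iteration over scales.}
We return to the original variables, with $\tau$ and $\Lambda$ fixed by Lemma \ref{lem-comp}. Define
\begin{gather*}
E(T,\ell)=\frac1\ell\Big(\sup_{[T-\tau\ell^2,T]}F_{\Lambda/\ell^2}+\int_{T-\tau\ell^2}^TD_{\Lambda/\ell^2}\,dt\Big),\qquad e(T,\ell)=\frac1\ell F_{1/\ell^2}(T),\\
\mathcal K(T,\ell)=\inf_{v\in D_0^1}\Big(\frac1\ell\int\rho(T)|u(T)-v|^2+\ell\norm{\nabla v}_2^2\Big),\qquad I(T,\ell)=[T-\tau k^{-2}\ell^2,T].
\end{gather*}
The quantities $E$, $e$ and $\mathcal K$ are invariant under the rescaling. In particular, $e(T,\ell)$ is the number $e$ of Subsection 3.1. Note that $e\le\Lambda E$.

\begin{lem}\label{lem-decay}
There is $C_0\ge1$ such that the following hold for $T\in[T^*/4,T^*)$, $\ell\le\ell_0$ and $T'\in I(T,\ell)$.

(1) We always have $E(T',\ell/k)+\mathcal K(T,\ell)\le C_0(E(T,\ell)+\ell)$.

(2) For each integer $j$ with $k^{2j}\ge\Lambda$, there is $\ep_j\in(0,k^{-j}\ell_0]$ such that $e(T,\ell)+\ell\le\ep_j$ implies
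\[
E(T',\ell/k)\le\tfrac12E(T,\ell)+C_0k^{-j}\min\{1,E(T,k^j\ell)\}+C_0\ell .
\]
\end{lem}
\begin{proof}
We work in the variables rescaled at $(T,\ell)$ and write $E=E(T,\ell)$. In these variables,
\begin{equation}\label{next}
E(T',\ell/k)\le k\Big(\sup_{[-2\tau k^{-2},0]}F_{k^2\Lambda}+\int_{-2\tau k^{-2}}^0D_{k^2\Lambda}\,dt\Big).
\end{equation}
This is at most $3k$ times the left side of \eqref{comp} with $\Lambda'=k^2\Lambda$.

(1) Choose $t_0\in[-\tau,-\tau/2]$ with $D_\Lambda(t_0)\le2E/\tau$. Apply Lemma \ref{lem-comp}, using $\gamma\le C$ and $F_1\le\Lambda E$. For $\mathcal K$, use the competitor $v(0)$.

(2) Take $\delta=\Lambda k^{-2j}$ in Lemma \ref{lem-heat}. On $[-\tau,0]$ we have $F_\delta\le k^jE(T,k^j\ell)$ by definition, and $F_\delta\le Ck^j$ by \eqref{F}. By Lemmas \ref{lem-small} and \ref{lem-heat}, if $\ep_j$ is small, the right side of \eqref{comp} is at most
\[
\tfrac32|t_0|D_\Lambda(t_0)+\mathcal E,\qquad\mathcal E=o(1)E+Ck^{-j}\min\{1,E(T,k^j\ell)\}+C\ell .
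\]
Here $C$ is independent of $j$, and $\mathcal E$ is independent of $t_0$.

Let $y(s)=\int_{-s}^0D_\Lambda\,dt$. The choice $\Lambda'=\Lambda$ gives $y\le\frac32sy'+\mathcal E$ on $[2\tau k^{-2},\tau]$. So $s^{-2/3}(y(s)-\mathcal E)$ is nondecreasing there, and
\[
y(3\tau k^{-2})\le(3k^{-2})^{2/3}E+\mathcal E .
\]
Choose $t_0\in[-3\tau k^{-2},-2\tau k^{-2}]$ with $|t_0|D_\Lambda(t_0)\le3y(3\tau k^{-2})$. Apply \eqref{comp} again, now with $\Lambda'=k^2\Lambda$. By \eqref{next},
\[
E(T',\ell/k)\le\tfrac{27}2\,3^{2/3}k^{-1/3}E+C\mathcal E\le\tfrac14E+C\mathcal E .
\]
Decreasing $\ep_j$ once more gives the claim.
\end{proof}

\begin{lem}\label{lem-eps}
There is $\ep_*\in(0,\ell_0]$ such that, if $T\in[T^*/2,T^*)$ and $E(T,\ell)+\ell\le\ep_*$, then $Y(T)\le C/\ell$.
\end{lem}
\begin{proof}
Fix $j$ with $k^{2j}\ge\Lambda$ and $C_0k^{-j}\le\frac14$. Let $t\in I(T,\ell)$, and put $E_i=E(t,k^{-i}\ell)$ for $i\ge1$. By Lemma \ref{lem-decay}(1), there is $A\ge4C_0$, independent of $\ep_*$, such that $E_i\le A\ep_*$ for $1\le i\le j+1$.

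Require $(\Lambda A+1)\ep_*\le\ep_j$. If the bound $A\ep_*$ holds up to some index $i\ge j+1$, then Lemma \ref{lem-decay}(2) applies and gives
\[
E_{i+1}\le\tfrac12E_i+\tfrac14E_{i-j}+C_0\ep_*\le A\ep_* .
\]
So the bound holds for all $i$. Using Lemma \ref{lem-decay}(1) again, we get
\begin{equation}\label{allscales}
\mathcal K(t,r)+e(t,r)\le C\ep_*\qquad\text{for all }r=k^{-i}\ell,\ i\ge1 .
\end{equation}

Let $v$ nearly attain $\mathcal K(t,r)$. Testing the momentum equation with $u-v$ gives
\[
a(u,u-v)=\int p\div(u-v)-\int\rho\dot u\cdot(u-v).
\]
By \eqref{allscales} and \eqref{energy}, it follows that
\[
\norm{\nabla u}_2^2\le C\big(1+\norm{\sqrt\rho\vt}_2^2+\ep_*r^{-1}+(\ep_*rZ)^{1/2}\big).
\]
Splitting at $|\vt|=r^{-2}$ and using H\"older's inequality, we also have
\[
\norm{\sqrt\rho\vt}_2^2\le2r^{-2}F_{1/r^2}+CF_{1/r^2}^{4/5}\norm\vt_6^{6/5}\le C\ep_*r^{-1}+C(\ep_*r)^{4/5}Z^{3/5}.
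\]
Choose $r$ comparable to $\min\{\ell,Z(t)^{-1/3}\}$. Then
\[
Y\le C\ell^{-1}+C\ep_*^{1/2}Z^{1/3}\qquad\text{a.e. on }I(T,\ell).
\]
For small $\ep_*$, \eqref{H1} now gives $\mathcal Y'+\mathcal Y^3\le C\ell^{-3}$ on $I(T,\ell)$. This interval has length $\tau k^{-2}\ell^2$. Hence $\mathcal Y(T)\le C/\ell$, whatever the value of $\mathcal Y$ at its left endpoint.
\end{proof}

\subsection{Proof of Theorem \ref{thm-quant}.}
The lower bound in \eqref{quant} is part of Lemma \ref{lem-H1}. Since $Y$ is bounded on $[0,T^*/2]$, it suffices to prove the upper bound at times $T\in[T^*/2,T^*)$.

Fix $j$ with $k^{2j}\ge\Lambda$ and $C_0k^{-j}\le\ep_*/16$. Let
\[
\ell_1=\min\Big\{\frac{\ep_j}2,\frac{\ep_*}{16C_0}\Big\},\qquad\ell_n=k^{1-n}\ell_1,\qquad E_n=E(T,\ell_n).
\]
Call $n\ge1$ \emph{bad} if $e(T,\ell_n)>\ep_j/2$, and let $N$ be the number of bad indices.

We first bound $N$. For $i\in\mathbb Z$, put $m_i=2^{3i/2}\int_{\{|\vt(T)|>2^i\}}\rho(T)$. Then $m_i\le C$ by \eqref{hyp}, and a dyadic decomposition gives
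\[
e(T,\ell)\le4\sum_{i\in\mathbb Z}m_i\min\{2^{i/2}\ell,\ 2^{-i/2}\ell^{-1}\}.
\]
The weights are geometrically summable. So there is $\ep>0$, independent of $T$, such that each bad $n$ admits an $i$ with
\[
m_i>\ep,\qquad|i-2\log_2(1/\ell_n)|\le C .
\]
Each $i$ arises from boundedly many $n$, and $i\ge1$ for all but boundedly many $n$. Thus
\begin{equation}\label{count}
N\le C(1+N_\ep(T)).
\end{equation}

By \eqref{F} and \eqref{energy}, $E_1\le C$ uniformly in $T$. As long as $E_n>\ep_*/2$, Lemma \ref{lem-decay} gives
\[
E_{n+1}\le2C_0E_n\quad\text{if $n$ is bad},\qquad E_{n+1}\le\tfrac12E_n+\tfrac18\ep_*\le\tfrac34E_n\quad\text{otherwise}.
\]
Hence $E_n\le\ep_*/2$ for some $n\le C(1+N)$. Lemma \ref{lem-eps} and \eqref{count} now give
\[
Y(T)\le C\ell_n^{-1}\le C\exp\big(CN_\ep(T)\big).
\]
This proves \eqref{quant}.

Comparing the two sides of \eqref{quant}, we get $N_\ep(t)\ge c\log\frac1{T^*-t}-C$. Each level $i$ counted by $N_\ep(t)$ satisfies $2^i|\{|\vt(t)|>2^i\}|^{2/3}\ge(\ep/M)^{2/3}$. Therefore $\norm{\vt(t)}_{L^{3/2,q}}^q\ge c_qN_\ep(t)$, and \eqref{rate} follows. \qed

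\section{Proof of Theorem \ref{thm-end}}
Suppose that $T^*<\infty$ and that \eqref{goal} fails for some $q<\infty$. Since $L^{3/2,q}$ embeds in $L^{3/2}_w$, hypothesis \eqref{hyp} holds. By \eqref{rate}, $\norm{\theta(t)-\tilde\theta}_{L^{3/2,q}}\to\infty$ as $t\to T^*$, which is a contradiction. The choice $q=3/2$ supplies the pair $(s,r)=(\infty,3/2)$, the only one missing from \eqref{FWZ}. \qed

\end{document}
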